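\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\adm}{\mathfrak X}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\title[Quantum drift-diffusion with Ohmic contacts]{Convergence to the steady state for quantum drift-diffusion systems with Ohmic contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

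\begin{abstract}
We study the fourth order quantum drift-diffusion model for semiconductors, coupled to the Poisson equation, in up to three space dimensions. The device is an arbitrary Lipschitz domain with Ohmic contacts, and all material parameters may be discontinuous. Our main result is the nonlinear exponential stability of the steady state under large perturbations. At zero bias, every weak solution of finite energy converges to thermal equilibrium. At small bias, the current-carrying steady state attracts a set of initial data that exhausts the energy space as the bias tends to zero. The rate does not depend on the data. We also construct global weak solutions for every bias.

The proof recenters the free energy at the steady state and absorbs the effect of the bias into the dissipation. No estimates on second derivatives are available in this setting. They are replaced by a ground state identity, which shows that small dissipation excludes vacuum, and by a third order inequality for elliptic operators with measurable coefficients.
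\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the quantum drift-diffusion, or density-gradient, model for $n$ species of charge carriers in a bounded domain $\Omega\subset\R^d$, $d\le3$:
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho_j=\dv(\rho_jM_j\nabla\varphi_j),\\[1mm]
\displaystyle \varphi_j=-\frac{\dv(A_j\nabla\sqrt{\rho_j})}{\sqrt{\rho_j}}+\log\rho_j+b_j+z_jV,\qquad j=1,\dots,n,\\[3mm]
-\dv(A_0\nabla V)=N+\sum_jz_j\rho_j .
\end{cases}
\end{equation}
The unknowns are the densities $\rho_j\ge0$, the quasi-Fermi levels $\varphi_j$ and the electrostatic potential $V$. The data are the charges $z_j$, the mobilities $M_j$, the permittivity $A_0$, the doping profile $N$, the barrier potentials $b_j$, and the matrices $A_j$, which contain Planck's constant and the effective masses. The temperature is scaled to one. On the contacts $\Gamma\subset\partial\Omega$ and at the initial time we prescribe
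\begin{equation}\label{eq:bc}
\sqrt{\rho_j}=\psi_j^\Gamma,\quad\varphi_j=\varphi_j^\Gamma,\quad V=V^\Gamma\quad\text{on }\Gamma,\qquad\rho(0)=\rho^0 .
\end{equation}
The rest of the boundary is insulating: the normal components of $A_j\nabla\sqrt{\rho_j}$, $\rho_jM_j\nabla\varphi_j$ and $A_0\nabla V$ vanish there. The applied voltage enters through the $\varphi^\Gamma_j$, and we measure it by the \emph{bias}
\[
\beta:=\max_j\big(\osc\varphi_j^\Gamma+\|\nabla\varphi_j^\Gamma\|_{L^2(\Omega)}\big).
\]
The choice $n=1$ gives the unipolar model, and $n=2$ with $z_1=-z_2$ the bipolar one. The model goes back to Ancona and Iafrate \cite{AI}; see \cite{Prev} for a review. It is used for inversion layers and tunneling structures, in which the barriers and the effective masses jump across material interfaces.

\subsection{Motivation: stability of the operating point}
For the classical drift-diffusion system, relaxation to thermal equilibrium from large data has been understood since the work of Gajewski and Gr\"oger \cite{GG}. The corresponding question for \eqref{eq:system} is whether the stationary states that one computes in device simulation attract the transient solutions.

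Stationary states were constructed by Ben Abdallah and Unterreiter \cite{BU}. They are unique near thermal equilibrium by Pinnau and Unterreiter \cite{PU}, and Pinnau \cite{Plin} studied their stability for the linearized equations. Nishibata, Shigeta and Suzuki \cite{NSS} proved nonlinear stability under small perturbations in one space dimension. For the transient problem with contacts, J\"ungel and Pinnau \cite{JP1,JP2} introduced and analyzed a positivity preserving time discretization. Weak solutions in several dimensions were obtained, for constant coefficients, by Xu \cite{Xu} and, with an isentropic pressure, by Ri and Ra \cite{RR}.

Convergence from large data is known mainly for the field-free, zero temperature equation, the Derrida--Lebowitz--Speer--Spohn equation. See \cite{JM} for the torus, \cite{GST,MMS} for the whole space with log-concave equilibria, and \cite{GJT} for an interval with boundary data. Recently, Matthes, Savar\'e and Schlichting \cite{MSS} showed that this equation generates a contraction semigroup on convex domains with Neumann conditions. The convergence result of \cite{Pinaud} concerns a different, nonlocal model in one dimension.

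To our knowledge, nonlinear stability of a current-carrying steady state of \eqref{eq:system}--\eqref{eq:bc} has been open for $d\ge2$, even for small perturbations. The same is true for convergence from large data at zero bias with general doping. The entropy method of \cite{JM,GST,MMS} does not apply. It rests on Bochner's formula, which yields boundary terms without a sign at the contacts and has no analogue for discontinuous $A_j$.

\subsection{Main result}
Let $X:=\{v\in H^1(\Omega):v=0\text{ on }\Gamma\}$. The space of densities of finite energy is
\[
\adm:=\big\{\rho=(\rho_1,\dots,\rho_n):\ \rho_j\ge0,\ \sqrt{\rho_j}\in\psi_j^\Gamma+X\big\}.
\]
Weak solutions and steady states are defined in Definition \ref{def:sol}. Weak solutions satisfy an energy inequality and may contain vacuum.

\begin{theorem}\label{thm:main}
Under Hypothesis \ref{hyp} below, the following holds.
\begin{enumerate}
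\item For every bias, there exists a steady state $\bar\rho$, and for every $\rho^0\in\adm$ there exists a global weak solution of \eqref{eq:system}--\eqref{eq:bc}.
\item There is $\beta_*>0$ such that the steady state is unique if $\beta\le\beta_*$.
\item There is $\lambda>0$, and for every $r>0$ there are $\beta_r\in(0,\beta_*]$ and $C_r<\infty$, with the following property. If $\beta\le\beta_r$, then every weak solution with $\|\sqrt{\rho^0}\|_{H^1}\le r$ satisfies
\begin{equation}\label{eq:decay}
\big\|\sqrt{\rho(t)}-\sqrt{\bar\rho}\big\|_{H^1}\le C_r\,e^{-\lambda t}\,\big\|\sqrt{\rho^0}-\sqrt{\bar\rho}\big\|_{H^1}\qquad\text{for all }t\ge0 .
\end{equation}
In particular, for $\beta=0$ every weak solution converges to $\bar\rho$ at the rate $\lambda$.
\end{enumerate}
The constants $\beta_*$ and $\lambda$ depend only on $\Omega$, $\Gamma$, $n$ and the bound $\kappa$ in Hypothesis \ref{hyp}. The constants $\beta_r$ and $C_r$ depend in addition on $r$.
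\end{theorem}

No smallness or convexity is required of the doping, the barriers or the electrostatic coupling. For constant coefficients, the assertions on steady states are essentially those of \cite{BU,PU}. The new parts are (3), and existence for discontinuous anisotropic coefficients. We do not claim that weak solutions are unique, and we do not know whether $\beta_r$ can be chosen independently of $r$.

\subsection{Strategy of proof}
The levels $\varphi_j$ are the first variations of a free energy $\cE$, see \eqref{eq:energy}. For $\beta>0$ the contacts supply energy, and the system is not a gradient flow. We subtract from $\cE$ its tangent at the biased steady state $(\bar\rho,\bar\varphi)$ and call the result $\cL$. With $\eta=\varphi-\bar\varphi$, one finds formally that
\[
-\frac{\mathrm d}{\mathrm dt}\cL=\sum_j\int\rho_jM_j\nabla\eta_j\cdot\nabla\eta_j+\sum_j\int\rho_jM_j\nabla\bar\varphi_j\cdot\nabla\eta_j=:\cD+\cR .
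\]
Exponential decay for small $\beta$ follows from the two inequalities
\begin{equation}\label{eq:two}
\cL\le C\cD,\qquad|\cR|\le C\beta\cD ,
\end{equation}
which we prove on every sublevel set of $\cL$. Entropies relative to boundary-driven steady states were studied for second order equations in \cite{BLMV}. The technique of adapting the Lyapunov functional to the perturbed equilibrium, and bounding the remainder by a small multiple of its dissipation, was used by Matthes and Parsch \cite{MP} for cross diffusion systems.

The obstacle to \eqref{eq:two} is vacuum. The equations have no maximum principle, and $\cD$ does not see variations of $\eta_j$ across an empty layer. Write $f=\sqrt{\rho_j/\bar\rho_j}$ and $a=\bar\rho_jA_j$. The second line of \eqref{eq:system} becomes a Schr\"odinger equation $-\dv(a\nabla f)=\bar\rho_jqf$, where $q$ equals $\eta_j$ up to lower order terms. The classical ground state identity of Jacobi and Picone, applied to the negative part $q_-$ of the potential itself, gives
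\[
\int f^2a\nabla q_-\cdot\nabla q_-=\int a\nabla(fq_-)\cdot\nabla(fq_-)+\int\bar\rho_jf^2q_-^3 .
\]
Both terms on the right are nonnegative. Hence $f$ is almost a supersolution when the dissipation is small, and we deduce that it is then uniformly positive. For the existence proof we also need to control $q_+$, for which the identity has the wrong sign. This is done by a covering argument in Proposition \ref{prop:third}. That estimate plays the role that the inequalities of Bernis \cite{Bernis} play for thin films.

\subsection{Outline}
Section \ref{sec:prelim} contains the hypotheses, the notion of solution and some elliptic estimates. Steady states and the functional $\cL$ are constructed in Section \ref{sec:steady}. In Section \ref{sec:scheme} we prove the third order inequality and obtain weak solutions from a time-discrete scheme. Section \ref{sec:decay} establishes \eqref{eq:two} and the exponential convergence.

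\section{Preliminaries and hypotheses}\label{sec:prelim}

\subsection{Hypotheses on the device}

\begin{hypothesis}\label{hyp}
The set $\Omega\subset\R^d$, $1\le d\le3$, is a bounded connected Lipschitz domain, and $\Gamma\subset\partial\Omega$ is a Borel set of positive surface measure. For some $\kappa\ge1$:
\begin{itemize}
\item $A_0,\dots,A_n$ and $M_1,\dots,M_n$ are measurable fields of symmetric matrices with eigenvalues in $[\kappa^{-1},\kappa]$;
\item the numbers $z_j$ and the measurable functions $b_j$ and $N$ are bounded in modulus by $\kappa$;
\item $\psi_j^\Gamma$, $\varphi_j^\Gamma$ and $V^\Gamma$ have norm at most $\kappa$ in $H^1(\Omega)$ and in $L^\infty(\Omega)$, and $\psi_j^\Gamma\ge\kappa^{-1}$.
\end{itemize}
\end{hypothesis}

Note that $\beta\le3\kappa$. Positive constants $c,C$ depend only on $\Omega,\Gamma,n,\kappa$. Further dependences are stated or shown by a subscript.

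\subsection{Notations and definitions}
Integrals are over $\Omega$ unless indicated otherwise, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Suprema and infima are essential ones. We write $s_\pm=\max\{\pm s,0\}$, and $a[\xi]=a\xi\cdot\xi$ for a matrix $a$. We use throughout that
\[
\|v\|_6\le C\|\nabla v\|_2\qquad\text{for }v\in X.
\]
An equation $-\dv(a\nabla w)=g$ always means that $\int a\nabla w\cdot\nabla v=\int gv$ for all $v\in X$. This includes the condition on the insulating boundary.

For $\rho\in\adm$ we write $\psi_j=\sqrt{\rho_j}$. Let $V[\rho]\in V^\Gamma+X$ be the solution of the Poisson equation in \eqref{eq:system}, and $V[0]$ the solution without carriers. The free energy is
\begin{equation}\label{eq:energy}
\cE(\rho):=\sum_j\int\Big(A_j[\nabla\psi_j]+\rho_j\big(\log\rho_j-1+b_j+z_jV[0]\big)\Big)+\frac12\int A_0\big[\nabla(V[\rho]-V[0])\big].
\end{equation}
The second line of \eqref{eq:system} is understood, with $0\log0=0$, as
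\begin{equation}\label{eq:bohm}
-\dv(A_j\nabla\psi_j)=\psi_j\big(\varphi_j-\log\rho_j-b_j-z_jV[\rho]\big),\qquad j=1,\dots,n .
\end{equation}

If $0\le\psi\in H^1$, and $\varphi$ is measurable with $\psi\varphi\in H^1$, we define
\[
\psi\nabla\varphi:=\nabla(\psi\varphi)-\varphi\nabla\psi .
\]
This field vanishes a.e.\ on $\{\psi=0\}$, and it is the usual product if $\varphi\in H^1$. Expressions such as $\rho M\nabla\varphi\cdot\nabla v$ stand for $M(\psi\nabla\varphi)\cdot(\psi\nabla v)$.

A \emph{state} is a pair $(\rho,\varphi)$ with bounded $\rho\in\adm$ such that
\[
\psi_j\varphi_j\in\psi_j^\Gamma\varphi_j^\Gamma+X,\qquad\psi_j\nabla\varphi_j\in L^2,
\]
and \eqref{eq:bohm} holds. We call $\rho\in\adm$, or a state, \emph{regular} if all $\rho_j$ are bounded and bounded away from zero.

\begin{definition}\label{def:sol}
A \emph{weak solution} is a curve $\rho:[0,\infty)\to\adm$ with $\rho(0)=\rho^0$, together with a measurable function $\varphi$, such that:
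\begin{enumerate}
\item[(i)] $\psi_j$ is weakly continuous in $H^1$, and $(\rho(t),\varphi(t))$ is a state for a.e.\ $t$;
\item[(ii)] $\|\psi_j\|_\infty$ and $\|\psi_j\nabla\varphi_j\|_2$ belong to $L^2(0,T)$ for every $T>0$;
\item[(iii)] for all $v\in X$ and $t\ge0$,
\[
\int(\rho_j(t)-\rho_j^0)v=-\int_0^t\!\!\int\rho_jM_j\nabla\varphi_j\cdot\nabla v ;
\]
\item[(iv)] for $s=0$ and a.e.\ $s>0$, and all $t\ge s$,
\[
\Big[\cE(\rho)-\int\varphi^\Gamma\cdot\rho\Big]_s^t+\sum_j\int_s^t\!\!\int\rho_jM_j\nabla\varphi_j\cdot\nabla(\varphi_j-\varphi_j^\Gamma)\le0 .
\]
\end{enumerate}
A \emph{steady state} is a regular $\bar\rho\in\adm$, together with $\bar\varphi_j\in\varphi_j^\Gamma+X$, that satisfies \eqref{eq:bohm} and $\dv(\bar\rho_jM_j\nabla\bar\varphi_j)=0$.
\end{definition}

For smooth positive solutions, (iv) holds with equality.

\subsection{Basic elliptic estimates}
In this subsection $a$ is a measurable, symmetric, bounded and uniformly elliptic matrix field, and constants may depend on its bounds. The first lemma is due to Stampacchia \cite{St}.

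\begin{lemma}\label{lem:stamp}
Let $w\in H^1$ with $w\le t_0$ on $\Gamma$, and let $g\in L^2$. If $\|\nabla(w-t)_+\|_2^2\le\int g\,(w-t)_+$ for all $t\ge t_0$, then
\[
w\le t_0+C\|g\|_2\,|\{w>t_0\}|^{1/6}.
\]
\end{lemma}

\begin{proof}
Let $m(t)=|\{w>t\}|$. The inequalities of Sobolev and H\"older give $\|(w-t)_+\|_6\le C\|g\|_2\,m(t)^{1/3}$. Hence $m(s)\le(C\|g\|_2)^6(s-t)^{-6}m(t)^2$ for $s>t\ge t_0$. Take any $p>4C\|g\|_2\,m(t_0)^{1/6}$ and set $t_k=t_0+p(1-2^{-k})$. By induction, $m(t_k)\le2^{-6k}m(t_0)$. Thus $m(t_0+p)=0$.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $w\in H^1$ have bounded trace on $\Gamma$, and let $-\dv(a\nabla w)=g\in L^2$.
\begin{enumerate}
\item[(a)] We have $\pm w\le\sup_\Gamma(\pm w)+C\|g\|_2$. If $w\in X$, then $\|w\|_\infty^2\le C\|g\|_2\|\nabla w\|_2$.
\item[(b)] For all $v\in X$,
\[
\|v\nabla w\|_2\le C(\osc w+\|g\|_2)\|\nabla v\|_2 .
\]
Consequently, multiplication by $w$ is continuous on $X$. So is multiplication by $1/w$ if $\inf w>0$.
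\end{enumerate}
\end{lemma}

\begin{proof}
(a) Test with $(\pm w-t)_+$ and apply Lemma \ref{lem:stamp}. If $w\in X$, Chebyshev's inequality in $L^6$ gives $|w|\le t_0+C\|g\|_2\|\nabla w\|_2/t_0$ for every $t_0>0$. Optimize in $t_0$.

(b) For bounded $v$, testing with $v^2(w-\inf w)$ gives
\[
\|v\nabla w\|_2^2\le C\osc w\,\big(\|v\nabla w\|_2\|\nabla v\|_2+\|g\|_2\|v\|_4^2\big),
\]
and the claim follows. For general $v$, truncate.
\end{proof}

The next lemma uses Moser's logarithmic substitution \cite{Moser}. It will be important that the exponent is smaller than one.

\begin{lemma}\label{lem:log}
Let $0\le u\in H^1$ with $u\ge1$ on $\Gamma$, and let $-\dv(a\nabla u)=g\in L^2$. Then, for every $\delta>0$,
\[
u+\delta\ge\exp\Big(-C\Big\|\frac{g_-}{u+\delta}\Big\|_2^{3/4}\Big).
\]
\end{lemma}

\begin{proof}
Let $w=-\log(u+\delta)$ and $G=g_-/(u+\delta)$. Then $w_+\in X\cap L^\infty$. For $0\le v\in X\cap L^\infty$, the test function $v/(u+\delta)$ gives
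\[
\int a\nabla w\cdot\nabla v+\int v\,a[\nabla w]\le\int Gv .
\]
With $v=\min\{w_+,1\}$ we obtain $\|w_+\|_6^2\le C\|\nabla w_+\|_2^2\le C\|G\|_2$. With $v=(w-t)_+$ we see that Lemma \ref{lem:stamp} applies for every $t_0>0$. Therefore $w\le t_0+C\|G\|_2^{3/2}/t_0$. Optimize in $t_0$.
\end{proof}

Finally, we record the ground state identity in a form that allows for vacuum.

\begin{lemma}\label{lem:picone}
Let $0\le f\in(1+X)\cap L^\infty$ satisfy $-\dv(a\nabla f)=g\in L^2$. Let $\eta$ be measurable with $f\eta\in X$ and $f\nabla\eta\in L^2$. Let $\Theta\in C^1(\R)$ have compactly supported derivative, with $\Theta(0)=0$. Then $f\Theta(\eta)\in X$, and
\[
\int a\big[\nabla(f\Theta(\eta))\big]=\int\Theta'(\eta)^2\,a[f\nabla\eta]+\int gf\,\Theta(\eta)^2 .
\]
\end{lemma}

\begin{proof}
The function $F(x,y)=x\Theta(y/x)$ is $C^1$ with bounded gradient on $\{x>0\}$. Extended by zero, it is Lipschitz on $\R^2$, and $F(1,0)=0$. Hence $f\Theta(\eta)=F(f,f\eta)\in X$, and
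\[
\nabla(f\Theta(\eta))=\Theta(\eta)\nabla f+\Theta'(\eta)\,f\nabla\eta .
\]
Indeed, this is the chain rule on $\{f>0\}$, and both sides vanish a.e.\ on $\{f=0\}$. The same holds for $\Theta^2$. It follows that
\[
a[\nabla(f\Theta(\eta))]=\Theta'(\eta)^2a[f\nabla\eta]+a\nabla f\cdot\nabla(f\Theta(\eta)^2).
\]
Integrate, and use the equation for $f$.
\end{proof}

\section{Existence and properties of the steady state}\label{sec:steady}

\subsection{Densities with prescribed Fermi levels}

\begin{lemma}\label{lem:bregman}
Let $\hat\rho\in\adm$ be regular and satisfy \eqref{eq:bohm} with $\hat\varphi\in(L^2)^n$. For $\rho\in\adm$ put $f_j=\psi_j/\hat\psi_j$ and $P=V[\rho]-V[\hat\rho]$. Then $f_j\in1+X$, and
\begin{equation}\label{eq:bregman}
\cE(\rho)-\cE(\hat\rho)-\int\hat\varphi\cdot(\rho-\hat\rho)
=\sum_j\int\hat\rho_j\Big(A_j[\nabla f_j]+f_j^2\log f_j^2-f_j^2+1\Big)+\frac12\int A_0[\nabla P].
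\end{equation}
In particular, the left-hand side is nonnegative.
\end{lemma}

\begin{proof}
We omit the index $j$. By Lemma \ref{lem:ell}(b), multiplication by $\hat\psi$ is an isomorphism of $X$, so $f-1=(\psi-\hat\psi)/\hat\psi\in X$. If $f$ is bounded, then
\[
A[\nabla\psi]-A[\nabla\hat\psi]=\hat\rho A[\nabla f]+A\nabla\hat\psi\cdot\nabla\big(\hat\psi(f^2-1)\big).
\]
By \eqref{eq:bohm}, the integral of the last term equals $\int(\hat\varphi-\log\hat\rho-b-zV[\hat\rho])(\rho-\hat\rho)$. The integrated identity extends to unbounded $f$ by truncation. Adding the differences of the remaining terms of \eqref{eq:energy}, and using the Poisson equation for $P$, we obtain \eqref{eq:bregman}.
\end{proof}

\begin{lemma}\label{lem:static}
For every $\varphi\in(L^4)^n$ there is exactly one regular $\rho=\rho[\varphi]\in\adm$ that satisfies \eqref{eq:bohm}. If $\|\varphi\|_4,\|\varphi'\|_4\le p$, then
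\[
c_p\le\rho_j[\varphi]\le C_p,\qquad\big\|\sqrt{\rho[\varphi]}\big\|_{H^1}\le C_p,\qquad\|\rho[\varphi]-\rho[\varphi']\|_2\le C_p\|\varphi-\varphi'\|_2 .
\]
\end{lemma}

\begin{proof}
We minimize $\cE(\rho)-\int\varphi\cdot\rho$ as a function of $\psi\in\psi^\Gamma+X^n$, where $\rho_j=\psi_j^2$. For every $\varepsilon>0$,
\[
\int|\varphi_j|\psi_j^2\le\|\varphi_j\|_2\|\psi_j\|_4^2\le\varepsilon\|\nabla\psi_j\|_2^2+C_{p,\varepsilon}\|\psi_j\|_2^2 .
\]
Since $s\log s$ is superlinear, the functional is bounded below by $c\|\psi\|_{H^1}^2-C_p$. It is weakly lower semicontinuous, because $H^1$ embeds compactly into $L^4$. Hence a minimizer exists, and comparison with $\psi^\Gamma$ gives $\|\psi\|_{H^1}\le C_p$. Replacing $\psi_j$ by $|\psi_j|$, we may assume that $\psi_j\ge0$. The Euler--Lagrange system is \eqref{eq:bohm}.

By Lemma \ref{lem:ell}(a), $\|V[\rho]\|_\infty\le C_p$. The right-hand side of \eqref{eq:bohm} is then bounded in $L^2$, so $\psi_j\le C_p$ by the same lemma. Now apply Lemma \ref{lem:log} to $u=\kappa\psi_j$. Here $g_-/(u+\delta)\le|\varphi_j|+C_p$, and letting $\delta\to0$ gives $\psi_j\ge c_p$.

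Let $\rho,\rho'$ be regular solutions for $\varphi,\varphi'$. Adding \eqref{eq:bregman} for the two orders of $\rho,\rho'$ gives
\[
\sum_j\int(\rho_j-\rho_j')(\log\rho_j-\log\rho_j')\le\int(\varphi-\varphi')\cdot(\rho-\rho').
\]
This implies uniqueness and the Lipschitz bound.
\end{proof}

\subsection{Construction of steady states}

\begin{proposition}\label{prop:steady}
A steady state exists. Every steady state satisfies $c\le\bar\rho_j\le C$ and $\|\bar\psi_j\|_{H^1}+\|\bar\varphi_j\|_\infty\le C$, and
\begin{equation}\label{eq:form}
\|\nabla\bar\varphi_j\|_2\le C\beta,\qquad\|v\nabla\bar\varphi_j\|_2\le C\beta\|\nabla v\|_2\quad\text{for all }v\in X .
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the closed convex set of all $\varphi\in(L^4)^n$ with $\inf\varphi_j^\Gamma\le\varphi_j\le\sup\varphi_j^\Gamma$. For $\varphi\in\mathcal K$, let $\varphi_j'\in\varphi_j^\Gamma+X$ solve $\dv(\rho_j[\varphi]M_j\nabla\varphi_j')=0$. Then $\varphi'\in\mathcal K$ by Lemma \ref{lem:ell}(a), and $\|\nabla\varphi_j'\|_2\le C\beta$. By Lemma \ref{lem:static}, the coefficients are uniformly elliptic and depend continuously in $L^2$ on $\varphi$. Hence $\varphi\mapsto\varphi'$ is continuous and compact, and Schauder's theorem gives a steady state.

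For any steady state, $\bar\varphi\in\mathcal K$ by Lemma \ref{lem:ell}(a), and $\bar\rho=\rho[\bar\varphi]$. This gives the bounds on $\bar\rho$, and then the bound on $\|\nabla\bar\varphi_j\|_2$. The last estimate is Lemma \ref{lem:ell}(b), since $\osc\bar\varphi_j\le\beta$.
\end{proof}

\subsection{The recentered energy}
From now on we fix a steady state $(\bar\rho,\bar\varphi)$. For $\rho\in\adm$ we set
\[
\cL(\rho):=\cE(\rho)-\cE(\bar\rho)-\int\bar\varphi\cdot(\rho-\bar\rho),\qquad f_j:=\frac{\psi_j}{\bar\psi_j},\qquad P:=V[\rho]-V[\bar\rho],\qquad a_j:=\bar\rho_jA_j .
\]
For a state we also set $\eta_j:=\varphi_j-\bar\varphi_j$ and $q_j:=\eta_j-2\log f_j-z_jP$, with $q_j:=0$ where $f_j=0$. The dissipation and the remainder are
\[
\cD:=\sum_j\int\bar\rho_jM_j[f_j\nabla\eta_j],\qquad\cR:=\sum_j\int\bar\rho_jM_j(f_j\nabla\bar\varphi_j)\cdot(f_j\nabla\eta_j).
\]

\begin{lemma}\label{lem:rel}
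For $\rho\in\adm$,
\begin{equation}\label{eq:equiv}
c\|\psi-\bar\psi\|_{H^1}^2+c\|f-1\|_{H^1}^2\le\cL(\rho)\le C\big(\|\psi-\bar\psi\|_{H^1}^2+\|\psi-\bar\psi\|_{H^1}^4\big),
\end{equation}
and if $\cL(\rho)\le E$, then
\begin{equation}\label{eq:P}
\|f_j\|_{H^1}+\|P\|_\infty+\|f_j\nabla P\|_2\le C_E .
\end{equation}
Every state satisfies $f_j\eta_j\in X$ and $f_j\nabla\eta_j\in L^2$, as well as
\begin{gather}
-\dv(a_j\nabla f_j)=\bar\rho_jq_jf_j\in L^2,\label{eq:schr}\\
|\cR|\le C\beta(1+\cL)^{1/2}\cD^{1/2}.\label{eq:R}
\end{gather}
If the state is regular, then $\eta_j,q_j\in X$, and
\begin{equation}\label{eq:convex}
\cL(\rho)-\cL(\rho')\le\int\eta\cdot(\rho-\rho')\qquad\text{for all }\rho'\in\adm .
\end{equation}
\end{lemma}

\begin{proof}
We omit $j$. Multiplication by $\bar\psi^{\pm1}$ has norm at most $C$ on $X$. So \eqref{eq:equiv} follows from \eqref{eq:bregman}, the inequality $0\le s\log s-s+1\le(s-1)^2$, and $\|\nabla P\|_2\le C\|\rho-\bar\rho\|_2$. Estimate \eqref{eq:P} is Lemma \ref{lem:ell} with $w=P$ and $v=f-1$.

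For a state, $f\eta=(\psi\varphi-\psi\bar\varphi)/\bar\psi\in X$ and $f\nabla\eta=(\psi\nabla\varphi-\psi\nabla\bar\varphi)/\bar\psi\in L^2$. For $v\in X\cap L^\infty$ we have
\[
a\nabla f\cdot\nabla v=A\nabla\psi\cdot\nabla(\bar\psi v)-A\nabla\bar\psi\cdot\nabla(\psi v).
\]
Using \eqref{eq:bohm} for $\psi$ and for $\bar\psi$ gives \eqref{eq:schr}. Estimate \eqref{eq:R} follows from the Cauchy--Schwarz inequality and \eqref{eq:form} with $v=f-1$.

If the state is regular, multiplication by $1/f$ preserves $X$, by \eqref{eq:schr} and Lemma \ref{lem:ell}(b). Hence $\eta\in X$ and $q\in X$. Inequality \eqref{eq:convex} is Lemma \ref{lem:bregman} with base point $\rho$.
\end{proof}

Using $v=\bar\varphi_j-\varphi_j^\Gamma$ in Definition \ref{def:sol}(iii), we see that, given (i)--(iii), the energy inequality (iv) is equivalent to
\begin{equation}\label{eq:EI}
\cL(\rho(t))+\int_s^t(\cD+\cR)\le\cL(\rho(s)).
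\end{equation}

\section{Time-discrete scheme and existence of weak solutions}\label{sec:scheme}

\subsection{A third order inequality}
In this subsection we fix $j$ and omit it.

\begin{proposition}\label{prop:third}
Let $f\in1+X$ satisfy $\inf f>0$ and $S:=\sup f<\infty$. Assume that $-\dv(a\nabla f)=\bar\rho qf$ with $q\in X$, and let $I:=\int f^2|\nabla q|^2$. Then $fq\in X$, and
\[
\int f^2|q|^3+\|\nabla(fq)\|_2^2\le CS^2(1+I).
\]
\end{proposition}

The constant does not depend on $\inf f$. Note that $S\ge1$.

\begin{proof}
\emph{Step 1: reduction to the positive part.} Multiplication by $f^{\pm1}$ is continuous on $X$. Testing with $fw^2$ gives
\begin{equation}\label{eq:gs}
\int a[\nabla(fw)]=\int f^2a[\nabla w]+\int\bar\rho qf^2w^2
\end{equation}
for bounded $w\in X$, and by density for all $w\in X$. The choices $w=q_-$, $w=q$ and $w=v/f$ yield
\begin{gather}
\int f^2q_-^3\le CI,\qquad\|\nabla(fq)\|_2^2\le CI+C\int f^2q_+^3,\label{eq:neg}\\
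\int\bar\rho qv^2\le\int a[\nabla v]\qquad\text{for all }v\in X.\label{eq:hardy}
\end{gather}
It remains to bound $\int f^2q_+^3$. We treat the part where $q\approx\Lambda$ on cells of size comparable to $\Lambda^{-1/2}$.

\emph{Step 2: cells.} Since $\Omega$ is a Lipschitz domain, there are $R_0>0$ and $\nu\ge2$ with the following property. For $x\in\Omega$ and $R\le R_0$, the set $U:=\Omega\cap B_R(x)$ has measure at least $cR^d$, and there is an open set $W$ with
\[
\Omega\cap B_{2R}(x)\subset W\subset\Omega\cap B_{\nu R}(x)
\]
that is the image of a cube of side $R$ under a bi-Lipschitz map with uniform constants. One takes a cube if $x$ is far from $\partial\Omega$, and a box in a flattening chart otherwise. Put $U^*:=\Omega\cap B_{2\nu R}(x)$, and let $\langle\cdot\rangle$ denote the mean over $W$. The inequalities of Poincar\'e and Sobolev on the cube give
\begin{equation}\label{eq:cell}
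\int_Wv^2\le C\int_Uv^2+CR^2\int_W|\nabla v|^2,\qquad\langle v^4\rangle^{1/2}\le C\big\langle v^2+R^2|\nabla v|^2\big\rangle .
\end{equation}

Let $\Lambda=\vartheta R^{-2}$, and let $v\in X$ vanish a.e.\ on $\{q\le\Lambda\}$. Apply \eqref{eq:hardy} to $\zeta v$, where $\zeta$ is a cutoff between $B_R(x)$ and $B_{2R}(x)$. This gives
\[
\vartheta\int_Uv^2\le C\int_W\big(v^2+R^2|\nabla v|^2\big).
\]
We insert this into \eqref{eq:cell} and fix $\vartheta\ge1$ large, depending only on $\Omega,\Gamma,n,\kappa$. Then all such $v$ satisfy
\begin{equation}\label{eq:fried}
\int_Wv^2\le CR^2\int_W|\nabla v|^2 .
\end{equation}
From now on $\Lambda\ge\Lambda_0:=\vartheta R_0^{-2}$ and $R^2=\vartheta/\Lambda$. Define
\[
\omega_\Lambda:=\Lambda^{-3}f^2|\nabla q|^2\,\mathbf 1_{\{\Lambda<q<7\Lambda\}}+\Lambda^{-2}f^2(q+\Lambda)_-^2 .
\]

\emph{Step 3: a measure estimate.} Let $0<m\le1$, $\ell\ge1$ and $\delta=e^{-\ell}m$. We claim that
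\begin{equation}\label{eq:measure}
\big|W\cap\{f\ge m,\ q\ge2\Lambda\}\big|\le C\ell^{-2}R^d+C\delta^{-2}\int_{U^*}\omega_\Lambda ,
\end{equation}
with $C$ independent of $m$ and $\ell$. Let $\zeta$ be a cutoff between $B_{\nu R}(x)$ and $B_{2\nu R}(x)$. Since $m\le1$, the function $\zeta^2\big(\frac1{f+\delta}-\frac1{m+\delta}\big)_+$ belongs to $X$. Testing with it and using Young's inequality, we obtain
\[
\int_{\{f<m\}}\zeta^2\frac{|\nabla f|^2}{(f+\delta)^2}\le C\int|\nabla\zeta|^2+C\int\zeta^2\frac{q_-f}{f+\delta}.
\]
Moreover,
\[
\frac{q_-f}{f+\delta}\le\Lambda+\frac{f(q+\Lambda)_-}{\delta}\le2\Lambda+\frac{f^2(q+\Lambda)_-^2}{\delta^2\Lambda}.
\]
The function $\sigma:=\min\{1,\ell^{-1}(\log(f/\delta))_+\}$ vanishes where $f\le\delta$ and equals one where $f\ge m$. In between, $|\nabla\sigma|\le2\ell^{-1}|\nabla f|/(f+\delta)$. Therefore
\[
R^2\int_W|\nabla\sigma|^2\le C\ell^{-2}\Big(R^d+\delta^{-2}\int_{U^*}\omega_\Lambda\Big).
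\]
Now take $v=\sigma\min\{1,(q/\Lambda-1)_+\}\in X$ in \eqref{eq:fried}. It equals one on $\{f\ge m,\ q\ge2\Lambda\}$. Since $\sigma\le f/\delta$, it satisfies $R^2|\nabla v|^2\le2R^2|\nabla\sigma|^2+C\delta^{-2}\omega_\Lambda$. This proves \eqref{eq:measure}.

\emph{Step 4: the mass at level $\Lambda$.} Let $\chi:\R\to[0,1]$ be $1$-Lipschitz, equal to one on $[3,6]$ and zero outside $(2,7)$. Let $g:=f\chi(q/\Lambda)$. By \eqref{eq:gs},
\begin{equation}\label{eq:g}
R^2\int|\nabla g|^2\le C\int g^2+C\int\omega_\Lambda .
\end{equation}
We claim that for all sufficiently large $\ell$, on every cell,
\begin{equation}\label{eq:gcell}
\int_Wg^2\le C\ell^{-1}R^2\int_W|\nabla g|^2+C_\ell S^2\int_{U^*}\omega_\Lambda .
\end{equation}
Let $\alpha:=\langle g^2\rangle^{1/2}\le S$, and assume that $\alpha>0$. Choose $m=\alpha/(2S)$, so that $m\le1$ and $m\le\alpha/2$.

If $\delta^{-2}\int_{U^*}\omega_\Lambda\ge\ell^{-2}R^d$, then
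\[
\int_Wg^2=4S^2e^{2\ell}\delta^2|W|\le C_\ell S^2\int_{U^*}\omega_\Lambda .
\]
Otherwise \eqref{eq:measure} gives $|W\cap\{g>m\}|\le C\ell^{-2}|W|$. By H\"older's inequality and \eqref{eq:cell},
\[
\alpha^2\le m^2+C\ell^{-1}\langle g^4\rangle^{1/2}\le\tfrac14\alpha^2+C\ell^{-1}\big(\alpha^2+R^2\langle|\nabla g|^2\rangle\big).
\]
For large $\ell$, the terms with $\alpha^2$ on the right are absorbed. So \eqref{eq:gcell} holds in both cases.

Sum \eqref{eq:gcell} over a maximal $R$-separated set of points $x\in\Omega$. The sets $U$ cover $\Omega$, and the sets $U^*$ have bounded overlap. Together with \eqref{eq:g}, this gives
\[
\int g^2\le C\ell^{-1}\int g^2+C_\ell S^2\int\omega_\Lambda .
\]
Fixing $\ell$ large, we conclude that
\begin{equation}\label{eq:level}
\int_{\{3\Lambda\le q\le6\Lambda\}}f^2q^3\le CS^2\int\Lambda^3\omega_\Lambda .
\end{equation}

\emph{Step 5: summation.} For $\Lambda_i=2^i\Lambda_0$, $i\ge0$, we have pointwise
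\[
\sum_i\Lambda_i^3\omega_{\Lambda_i}\le3f^2|\nabla q|^2+2f^2q_-^3 .
\]
By \eqref{eq:level} and \eqref{eq:neg}, the integral of $f^2q_+^3$ over $\{q\ge3\Lambda_0\}$ is at most $CS^2I$. The integral over the complement is at most $CS^2$.
\end{proof}

The factor $S^2$ can be removed by interpolation.

\begin{corollary}\label{cor:reg}
Every regular state with $\cL\le E$ satisfies
\[
\|f\|_\infty^6+\|fq\|_2^3+\|\nabla(f\eta)\|_2^{3/2}+\Big(\int f^2|q|^3\Big)^{3/4}\le C_E(1+\cD).
\]
\end{corollary}

\begin{proof}
Let $h=fq$ and $Z=1+\cD$. Since $f\nabla q=f\nabla\eta-2\nabla f-zf\nabla P$, estimate \eqref{eq:P} gives $I\le C_EZ$. Testing \eqref{eq:schr} with $h$ gives $\|h\|_2^2\le C_E\|\nabla h\|_2$. Lemma \ref{lem:ell}(a), applied to $f-1$, gives $S^2\le C_E(1+\|h\|_2)$. By Proposition \ref{prop:third},
\[
S^8\le C_E\big(1+\|\nabla h\|_2^2\big)\le C_ES^2Z .
\]
Thus $S^6\le C_EZ$. It follows that $\int f^2|q|^3+\|\nabla h\|_2^2\le C_EZ^{4/3}$ and $\|h\|_2\le C_EZ^{1/3}$.

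It remains to estimate the last two terms of $f\eta=h+2f\log f+zfP$. By \eqref{eq:P}, $\|\nabla(fP)\|_2\le C_E$. Testing \eqref{eq:schr} with $\int_{\min\{f,1\}}^1\log^2s\dd s$, which takes values in $[0,2]$, gives
\[
\int_{\{f<1\}}\log^2f\,|\nabla f|^2\le C\|h\|_2 .
\]
Hence $\|\nabla(f\log f)\|_2^2\le C_E(S^2+\|h\|_2)\le C_EZ^{1/3}$.
\end{proof}

\subsection{The time-discrete problem}
We use an implicit Euler scheme, as in \cite{JP1}, with an additional regularizing term. By \eqref{eq:R}, there is a constant $C_*$ such that every state satisfies
\begin{equation}\label{eq:Cstar}
|\cR|\le\tfrac12\cD+C_*(1+\cL).
\end{equation}

\begin{lemma}\label{lem:step}
Let $0<\tau\le1/(2C_*)$ and $\rho'\in\adm$. There is a regular state $(\rho,\bar\varphi+\eta)$ such that
\begin{equation}\label{eq:step}
\int\frac{\rho_j-\rho_j'}\tau\,v+\int\big(\rho_jM_j\nabla(\bar\varphi_j+\eta_j)+\tau\nabla\eta_j\big)\cdot\nabla v=0\qquad\text{for all }v\in X\text{ and all }j.
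\end{equation}
It satisfies
\begin{equation}\label{eq:stepEI}
\cL(\rho)+\tau(\cD+\cR)+\tau^2\|\nabla\eta\|_2^2\le\cL(\rho').
\end{equation}
\end{lemma}

\begin{proof}
Given $\tilde\eta\in(L^4)^n$, put $\rho=\rho[\bar\varphi+\tilde\eta]$, and let $\mathcal T\tilde\eta\in X^n$ be the solution $\eta$ of the linear problem \eqref{eq:step}. By Lemma \ref{lem:static}, the map $\mathcal T$ is continuous and compact on $(L^4)^n$.

Suppose that $\eta=s\mathcal T\eta$ with $0<s\le1$. Then $\psi_j\eta_j\in X$ by Lemma \ref{lem:ell}(b), so $(\rho,\bar\varphi+\eta)$ is a regular state. We multiply the equation for $\mathcal T\eta$ by $s\tau$, test it with $\eta$, and use \eqref{eq:convex}:
\[
s\big(\cL(\rho)-\cL(\rho')\big)+\tau(\cD+s\cR)+\tau^2\|\nabla\eta\|_2^2\le0 .
\]
By \eqref{eq:Cstar}, this implies $\tau^2\|\nabla\eta\|_2^2\le\cL(\rho')+\frac12$. Schaefer's theorem now gives a fixed point of $\mathcal T$. The case $s=1$ of the last display is \eqref{eq:stepEI}.
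\end{proof}

\subsection{Convergence to a weak solution}

\begin{theorem}\label{thm:exist}
For every $\rho^0\in\adm$ there exists a weak solution.
\end{theorem}

\begin{proof}
We iterate Lemma \ref{lem:step}, starting from $\rho^0$. Let $\rho^\tau(t)$ be the $k$th iterate for $(k-1)\tau<t\le k\tau$, and let $\rho^\tau(0)=\rho^0$. Other quantities are interpolated in the same way. We work on an arbitrary interval $[0,T]$, omit $j$, and pass to diagonal subsequences $\tau\to0$ without relabeling. In this proof, constants may depend on $T$ and $\rho^0$.

\emph{Bounds.} By \eqref{eq:stepEI}, \eqref{eq:Cstar} and the discrete Gronwall lemma,
\[
\sup_{t\le T}\cL(\rho^\tau(t))+\int_0^T\big(\cD^\tau+\tau\|\nabla\eta^\tau\|_2^2\big)\dd t\le C .
\]
By Corollary \ref{cor:reg}, $\|f^\tau\|_\infty$ is bounded in $L^6(0,T)$, and we may assume that
\begin{align*}
h^\tau:=f^\tau q^\tau&\rightharpoonup h&&\text{in }L^3(0,T;L^2),\\
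H^\tau:=f^\tau\eta^\tau&\rightharpoonup H&&\text{in }L^{3/2}(0,T;X),\\
G^\tau:=f^\tau\nabla\eta^\tau&\rightharpoonup G&&\text{in }L^2(0,T;L^2).
\end{align*}
The flux in \eqref{eq:step} is
\[
J^\tau=\bar\rho Mf^\tau(G^\tau+f^\tau\nabla\bar\varphi)+\tau\nabla\eta^\tau .
\]
Its last term tends to zero in $L^2(0,T;L^2)$. In view of \eqref{eq:form}, $J^\tau$ is bounded in $L^{3/2}(0,T;L^2)$.

\emph{Compactness.} The bound on the flux gives $\|\rho^\tau(t)-\rho^\tau(s)\|_{X^*}\le C(|t-s|+\tau)^{1/3}$. On bounded sets of nonnegative functions in $H^1$, the map $\psi\mapsto\psi^2\in X^*$ is injective, and continuous from the weak to the strong topology. By the Arzel\`a--Ascoli argument, $\psi^\tau(t)\rightharpoonup\psi(t)$ in $H^1$ for every $t$, with a weakly continuous limit $\psi$. Put $\rho=\psi^2$ and $f=\psi/\bar\psi$. By dominated convergence, $\rho^\tau$, $f^\tau$ and $f^\tau\log f^\tau$ converge in $L^p(0,T;L^2)$ for all $p<\infty$. Hence $\|P^\tau-P\|_\infty\to0$ in $L^p(0,T)$ as well.

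The difference $w=f^\tau-f^{\tau'}\in X$ solves $-\dv(a\nabla w)=g$, with $g$ bounded in $L^3(0,T;L^2)$. Testing with $w$, and using Lemma \ref{lem:ell}(a), we find
\[
\|\nabla w\|_2^2\le C\|g\|_2\|w\|_2,\qquad\|w\|_\infty^2\le C\|g\|_2\|\nabla w\|_2 .
\]
Together with the uniform bound in $H^1$, this shows that
\begin{equation}\label{eq:strong}
f^\tau\to f\ \text{ in }L^p(0,T;H^1)\text{ for all }p<\infty,\qquad\|f^\tau-f\|_\infty\to0\ \text{ in }L^4(0,T).
\end{equation}
By \eqref{eq:form}, also $f^\tau\nabla\bar\varphi\to f\nabla\bar\varphi$ in $L^p(0,T;L^2)$.

\emph{Identification of the limits.} By H\"older's inequality and Corollary \ref{cor:reg}, for a.e.\ $t$,
\[
\int_{\{f=0\}}|h^\tau|\le\Big(\int(f^\tau)^2|q^\tau|^3\Big)^{1/3}\Big(\int_{\{f=0\}}\sqrt{f^\tau}\Big)^{2/3}\le C(1+\cD^\tau)^{4/9}\|f^\tau-f\|_\infty^{1/3}.
\]
The right-hand side tends to zero in $L^1(0,T)$. So $h=0$ a.e.\ on $\{f=0\}$, and the same holds for $H=h+2f\log f+zfP$. Define $\eta:=H/f$ on $\{f>0\}$ and $\eta:=0$ elsewhere, and let $\varphi:=\bar\varphi+\eta$. Then $f\eta=H$, and
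\[
\psi\varphi=\psi\bar\varphi+\bar\psi H\in\psi^\Gamma\varphi^\Gamma+X\qquad\text{for a.e.\ }t.
\]
This function is the weak limit of $\psi^\tau\varphi^\tau$, so \eqref{eq:bohm} passes to the limit. By \eqref{eq:strong}, so does the identity $f^\tau G^\tau=f^\tau\nabla H^\tau-H^\tau\nabla f^\tau$. Hence
\[
f\nabla\eta=G\,\mathbf 1_{\{f>0\}}.
\]
This proves (i) and (ii) of Definition \ref{def:sol}. It also shows that $J^\tau\rightharpoonup\rho M\nabla\varphi$ in $L^{3/2}(0,T;L^2)$. Summing \eqref{eq:step} over the time steps and passing to the limit gives (iii).

\emph{Energy inequality.} Let $s<t$ and $t_\tau=\tau\lceil t/\tau\rceil$. Summing \eqref{eq:stepEI} gives
\[
\cL(\rho^\tau(t))+\int_{s_\tau}^{t_\tau}(\cD^\tau+\cR^\tau)\le\cL(\rho^\tau(s)).
\]
By \eqref{eq:strong}, the right-hand side converges to $\cL(\rho(s))$ for $s=0$ and a.e.\ $s>0$. The functions $\cR^\tau$ are bounded in $L^2(0,T)$ and converge weakly to $\cR$, because $f^\tau\nabla\bar\varphi$ converges strongly. The other two terms are weakly lower semicontinuous, and $M[f\nabla\eta]\le M[G]$. We obtain \eqref{eq:EI}, and hence (iv).
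\end{proof}

\section{Exponential convergence to the steady state}\label{sec:decay}

The estimates of this section hold for all states. They therefore apply to every weak solution, however it has been constructed.

\subsection{Small dissipation excludes vacuum}

\begin{lemma}\label{lem:pos}
For every $E>0$ there is $\delta_E>0$ such that every state with $\cL\le E$ and $\cD\le\delta_E^2$ satisfies $f_j\ge\delta_E$ for all $j$.
\end{lemma}

\begin{proof}
We omit $j$. By \eqref{eq:P}, $|zP|\le p$ for a constant $p$ that depends on $E$. Let $K\ge\max\{1,2p\}$ and $\delta=e^{-K/4}$, and assume that $\cD\le\delta^2$.

Take $\Theta$ as in Lemma \ref{lem:picone}, with $0\le\Theta(s)\le(s+K)_-$ and $|\Theta'|\le1$. Where $f>0$ and $\Theta(\eta)>0$, we have $\eta\le-K-\Theta(\eta)$, and therefore
\[
q=\eta-2\log f-zP\le y-\Theta(\eta),\qquad y:=\big(-2\log f-K/2\big)_+ .
\]
If $y>0$, then $f^2=e^{-K/2}e^{-y}$. Hence, on this set,
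\[
qf^2\Theta(\eta)^2\le f^2\Theta(\eta)^2\big(y-\Theta(\eta)\big)\le f^2y^3\le2e^{-K/2}=2\delta^2 .
\]
Elsewhere the left-hand side vanishes. Lemma \ref{lem:picone} and \eqref{eq:schr} now give
\[
\|f\Theta(\eta)\|_2^2\le C\|\nabla(f\Theta(\eta))\|_2^2\le C(\cD+\delta^2)\le C\delta^2 .
\]
Letting $\Theta(s)\to(s+K)_-$ pointwise, Fatou's lemma shows that $k:=f(\eta+K)_-$ satisfies $\|k\|_2\le C\delta$.

Next, the definition of $q$ gives $(qf)_-\le k+f\big(K+p+2(\log f)_+\big)$. Consequently,
\[
\Big\|\frac{(\bar\rho qf)_-}{f+\delta}\Big\|_2\le C\big(\delta^{-1}\|k\|_2+K+p+\|f\|_2\big)\le C_EK .
\]
Lemma \ref{lem:log} yields $f+\delta\ge\exp(-C_EK^{3/4})$. We fix $K$, depending on $E$, so large that the right-hand side is at least $2e^{-K/4}=2\delta$. Then $f\ge\delta=:\delta_E$.
\end{proof}

\subsection{Controlling the energy and the bias by the dissipation}

\begin{proposition}\label{prop:key}
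For every $E>0$ there is $\gamma_E>0$ such that every state with $\cL\le E$ satisfies
\[
\gamma_E\,\cL\le\cD,\qquad\gamma_E\,|\cR|\le\beta\,\cD .
\]
\end{proposition}

\begin{proof}
If $\cD>\delta_E^2$, then $\cL\le E\delta_E^{-2}\cD$, and \eqref{eq:R} gives $|\cR|\le C_E\beta\delta_E^{-1}\cD$.

Let $\cD\le\delta_E^2$. By Lemma \ref{lem:pos}, the state is regular. Hence $\eta_j\in X$, and
\[
\|(1+f_j)\nabla\eta_j\|_2\le C_E\cD^{1/2}.
\]
By \eqref{eq:convex} with $\rho'=\bar\rho$, and by \eqref{eq:equiv},
\[
\cL\le\sum_j\int\bar\rho_j\eta_j(f_j^2-1)\le C\sum_j\|\eta_j\|_6\|f_j-1\|_6\|f_j+1\|_{3/2}\le C_E\cD^{1/2}\cL^{1/2}.
\]
This is the first inequality. Since $\eta_j\in X$, the stationary equation gives $\int\bar\rho_jM_j\nabla\bar\varphi_j\cdot\nabla\eta_j=0$. Therefore
\[
\cR=\sum_j\int\bar\rho_jM_j\big((f_j-1)\nabla\bar\varphi_j\big)\cdot\big((f_j+1)\nabla\eta_j\big).
\]
By \eqref{eq:form} and the first inequality, $|\cR|\le C_E\beta\cL^{1/2}\cD^{1/2}\le C_E\beta\cD$.
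\end{proof}

\subsection{Exponential decay}
Set $\lambda:=\gamma_1/4$.

\begin{theorem}\label{thm:decay}
Let $E>1$ and $\beta\le\frac12\min\{\gamma_1,\gamma_E\}$. Every weak solution with $\cL(\rho^0)<E$ satisfies
\[
\cL(\rho(t))\le C_E\,e^{-2\lambda t}\,\cL(\rho^0)\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}
Write $\cL(t)=\cL(\rho(t))$. Let $\mathcal S$ be the set of times $s$ such that \eqref{eq:EI} holds for all $t\ge s$. It contains $0$ and has full measure.

The continuous function $\Phi(t)=\cL(0)-\int_0^t(\cD+\cR)$ dominates $\cL(t)$. As long as $\Phi\le E$, Proposition \ref{prop:key} gives $\cD+\cR\ge0$, so $\Phi$ does not increase. Since $\Phi(0)<E$, it follows that $\cL(t)\le\cL(0)$ for all $t$. Hence $\cD+\cR\ge\frac12\cD\ge\frac12\gamma_E\cL$ at almost every time, and
\[
\cL(t)+\frac{\gamma_E}2\int_s^t\cL\le\cL(s)\qquad\text{for }s\in\mathcal S,\ t\ge s .
\]
In particular, $\cL(t)\le\cL(s')$ for a.e.\ $s'\in(s,t)$, and thus $\big(1+\frac12\gamma_E(t-s)\big)\cL(t)\le\cL(s)$. Iterating along finer and finer partitions of $[s,t]$ with interior points in $\mathcal S$, we get
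\[
\cL(t)\le e^{-\gamma_E(t-s)/2}\cL(s).
\]

Consequently, there is $t_0\in\mathcal S$ with $t_0\le1+2\gamma_E^{-1}\log E$ such that $\cL\le1$ on $[t_0,\infty)$. On this interval, the same argument applies with $\gamma_1$ in place of $\gamma_E$. We conclude that $\cL(t)\le e^{2\lambda t_0}e^{-2\lambda t}\cL(0)$ for all $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is contained in Proposition \ref{prop:steady} and Theorem \ref{thm:exist}.

Given $r$, Proposition \ref{prop:steady} and \eqref{eq:equiv} provide $E(r)>1$ such that $\|\sqrt{\rho^0}\|_{H^1}\le r$ implies $\cL(\rho^0)<E(r)$. Put $\beta_r':=\frac12\min\{\gamma_1,\gamma_{E(r)}\}$. For $\beta\le\beta_r'$, estimate \eqref{eq:decay} follows from Theorem \ref{thm:decay} and \eqref{eq:equiv}.

By Proposition \ref{prop:steady}, there is $r_*$, depending only on $\Omega,\Gamma,n,\kappa$, that bounds the $H^1$ norm of the square root of every steady state. Each steady state is a weak solution that is constant in time. If $\beta\le\beta_*:=\beta_{r_*}'$, then \eqref{eq:decay} forces it to coincide with $\bar\rho$. This proves (2), and (3) holds with $\beta_r:=\min\{\beta_r',\beta_*\}$.
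\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} M.~G. Ancona and G.~J. Iafrate, Quantum correction to the equation of state of an electron gas in a semiconductor, \emph{Phys. Rev. B} 39 (1989), 9536--9540.

\bibitem{BU} N.~Ben Abdallah and A.~Unterreiter, On the stationary quantum drift-diffusion model, \emph{Z. Angew. Math. Phys.} 49 (1998), 251--275.

\bibitem{Bernis} F.~Bernis, Integral inequalities with applications to nonlinear degenerate parabolic equations, in \emph{Nonlinear Problems in Applied Mathematics}, SIAM, 1996, 57--65.

\bibitem{BLMV} T.~Bodineau, J.~Lebowitz, C.~Mouhot and C.~Villani, Lyapunov functionals for boundary-driven nonlinear drift-diffusion equations, \emph{Nonlinearity} 27 (2014), 2111--2132.

\bibitem{GG} H.~Gajewski and K.~Gr\"oger, On the basic equations for carrier transport in semiconductors, \emph{J. Math. Anal. Appl.} 113 (1986), 12--35.

\bibitem{GST} U.~Gianazza, G.~Savar\'e and G.~Toscani, The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009), 133--220.

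\bibitem{GJT} M.~P. Gualdani, A.~J\"ungel and G.~Toscani, A nonlinear fourth-order parabolic equation with nonhomogeneous boundary conditions, \emph{SIAM J. Math. Anal.} 37 (2006), 1761--1779.

\bibitem{JM} A.~J\"ungel and D.~Matthes, The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions, \emph{SIAM J. Math. Anal.} 39 (2008), 1996--2015.

\bibitem{JP1} A.~J\"ungel and R.~Pinnau, A positivity-preserving numerical scheme for a nonlinear fourth order parabolic system, \emph{SIAM J. Numer. Anal.} 39 (2001), 385--406.

\bibitem{JP2} A.~J\"ungel and R.~Pinnau, Convergent semidiscretization of a nonlinear fourth order parabolic system, \emph{M2AN Math. Model. Numer. Anal.} 37 (2003), 277--289.

\bibitem{MMS} D.~Matthes, R.~J. McCann and G.~Savar\'e, A family of nonlinear fourth order equations of gradient flow type, \emph{Comm. Partial Differential Equations} 34 (2009), 1352--1397.

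\bibitem{MP} D.~Matthes and C.~Parsch, Convergence to equilibrium for cross diffusion systems with nonlocal interaction, arXiv preprint, 2024.

\bibitem{MSS} D.~Matthes, G.~Savar\'e and A.~Schlichting, Maximal monotonicity and contraction semigroup for the quantum drift-diffusion (Derrida--Lebowitz--Speer--Spohn) equation, arXiv:2608.16792, 2026.

\bibitem{Moser} J.~Moser, On Harnack's theorem for elliptic differential equations, \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem{NSS} S.~Nishibata, N.~Shigeta and M.~Suzuki, Asymptotic behaviors and classical limits of solutions to a quantum drift-diffusion model for semiconductors, \emph{Math. Models Methods Appl. Sci.} 20 (2010), 909--936.

\bibitem{Pinaud} O.~Pinaud, The quantum drift-diffusion model: existence and exponential convergence to the equilibrium, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 36 (2019), 811--836.

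\bibitem{Plin} R.~Pinnau, The linearized transient quantum drift diffusion model: stability of stationary states, \emph{Z. Angew. Math. Mech.} 80 (2000), 327--344.

\bibitem{Prev} R.~Pinnau, A review on the quantum drift diffusion model, \emph{Transport Theory Statist. Phys.} 31 (2002), 367--395.

\bibitem{PU} R.~Pinnau and A.~Unterreiter, The stationary current-voltage characteristics of the quantum drift-diffusion model, \emph{SIAM J. Numer. Anal.} 37 (1999), 211--245.

\bibitem{RR} J.~Ri and S.~Ra, Solution to a multi-dimensional isentropic quantum drift-diffusion model for bipolar semiconductors, \emph{Electron. J. Differential Equations} 2018, No.~200, 1--19.

\bibitem{St} G.~Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965), 189--258.

\bibitem{Xu} X.~Xu, Existence theorems for the quantum drift-diffusion equations with mixed boundary conditions, \emph{Commun. Contemp. Math.} 18 (2016).

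\end{thebibliography}

\end{document}
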